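\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of Tsai's Liouville theorem for stationary Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsai proved that a stationary Navier-Stokes flow in $\R^3$ is zero if its $L^q$ norm, $12/5\le q\le 3$, is suitably small on a sequence of large annuli, which may be very thin. We give a short proof of the full theorem, with a better exponent for thin annuli. We test the equations once, with a divergence-free field obtained by solving a scalar Poisson equation on each sphere. No pressure, Stokes estimate, Bogovskii map, covering or iteration is used. A reflection gives the same theorem in the half space.
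\end{abstract}

\section{Introduction}\label{S1}
We are concerned with conditions at infinity which force a solution of
\begin{equation}\label{SNS}
-\Delta u+(u\cdot\nb)u+\nb p=0,\qquad \dv u=0\qquad\text{in }\Om
\end{equation}
to be zero. The main case is $\Om=\R^3$. By a \emph{weak solution} we mean a divergence-free field $u\in H^1_{\rm loc}(\overline\Om)$ such that
\begin{equation}\label{weak}
\int \nb u:\nb v=\int (u\otimes u):\nb v
\end{equation}
for all divergence-free $v\in C_c^\infty(\Om)$. Since $u\otimes u\in L^2_{\rm loc}$, mollification extends \eqref{weak} to divergence-free $v\in H^1$ with compact support in $\Om$.

The closest earlier results are the following. Galdi \cite[Theorem X.9.5]{Galdi} obtained $u=0$ from the condition $u\in L^{9/2}(\R^3)$. Seregin and Wang \cite{SW} gave criteria involving only a sequence of annuli of radii ratio 2. Tsai \cite{Tsai} reached the borderline growth rate for $12/5\le q\le3$, and allowed the ratio to tend to 1. His proof bounds the pressure in a thin annulus. It combines a pressure-free interior $L^q$ estimate for the Stokes system, a covering by small balls, a duality argument, and the construction of a Bogovskii map with controlled dependence on the thickness.

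For a fixed ratio, the criterion has since been strengthened by Cho, Neustupa and Yang \cite{CNY} and by Cho and Yang \cite{CY}. The shortest proof we know in that case is \cite[Lemmas 3 and 4]{CY}. It corrects a cut-off of $u$ by a Bogovskii map, and removes the resulting gradient term by an iteration lemma on nested balls. For shrinking ratio we know of no earlier proof besides Tsai's.

Our purpose is to give a simpler proof of his main theorem, \cite[Theorem 1.1]{Tsai}. For $0\le\de\le1$ and $\al\ge0$, put
\[
q=\frac{3-\de}{1-\de/6},\quad
\be_1=\frac12+\al-\frac{3-\al}q,\quad
\be_2=\frac{\frac{3-\al}q-2+3\al}{2-\de},\quad
\be_3=\frac{2\al-1}{3-\de}.
\]
Since $(3-\de)/q=1-\de/6$, we have
\begin{equation}\label{betas}
(2-\de)(\be_2-\be_1)=(3-\al)(1-\tfrac\de6)-2+3\al-(2-\de)(\tfrac12+\al)=\tfrac76\al\de\ge0 .
\end{equation}

\begin{theorem}[Whole space]\label{th1}
Let $u$ be a weak solution of \eqref{SNS} in $\R^3$, and let $0\le\de\le1$. Each of the following conditions implies $u=0$.

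(a) For some $L>1$,
\[
\liminf_{R\to\infty}\ R^{-1}\norm{u}_{L^q(R<|x|<LR)}^{3-\de}=0 .
\]

(b) For some $\al\ge0$ and some $\be\ge\max\{\be_1,\be_3\}$,
\[
\liminf_{R\to\infty}\ R^{\be}\norm{u}_{L^q(R<|x|<R+R^{1-\al})}=0 .
\]
\end{theorem}

Comments on Theorem \ref{th1}:
\begin{enumerate}
\item Part (a) is exactly Tsai's statement. His part (b) has $\be=\max\{\be_2,\be_3\}$, which is admissible here by \eqref{betas}. Our exponent can be strictly smaller: for $\al=\de=1$ it is $2/3$ instead of $11/6$.

\item Apart from basic facts on Sobolev spaces, we use only the interior $W^{2,s}$ estimate for a scalar elliptic equation, applied on the unit sphere with $s=2,3$. We do not need the smoothness of $u$.
\end{enumerate}

\begin{theorem}[Half space]\label{th2}
Theorem \ref{th1} remains true for weak solutions in $\Om=\R^3_+=\{x_3>0\}$ with zero boundary values, the norms being taken over the half annuli.
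\end{theorem}

This contains \cite[Theorem 1.2]{Tsai}, and its proof needs no boundary estimate for the Stokes system. The method also has the following by-product, in which $x=(x',x_3)$.

\begin{theorem}[Periodic slab]\label{th3}
For $\de=0$, Theorem \ref{th1} remains true in $\Om=\R^2\times(\R/\ZZ)$, with $|x'|$ in place of $|x|$ and with $\be=\max\{\frac{4\al-2}3,\frac{2\al-1}3\}$ in (b).
\end{theorem}

Comments on Theorem \ref{th3}:
\begin{enumerate}
\item This is the case $\de=0$ of \cite[Theorem 1.3]{Tsai}. We make no claim for $\de>0$. There our argument, like that of \cite[\S5]{Tsai}, would need $\norm f_6\le C\norm{\nb f}_2$ for compactly supported $f$. This inequality fails in the periodic slab, as $f=Z(x'/R)$ shows for large $R$.

\item The slab with zero boundary values, \cite[Theorem 1.4]{Tsai}, is a separate result which we do not consider.
\end{enumerate}

The key is the following observation. If $\phi$ is a radial cut-off, then
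\begin{equation}\label{key}
\dv(\phi u+\nb\phi\times a)=\nb\phi\cdot(u-\curl a)
\end{equation}
vanishes as soon as the \emph{radial components} of $\curl a$ and $u$ agree. This is one scalar equation, which can be solved on each sphere separately. Because $\dv u=0$, the full gradient of the solution, including its radial derivative, is controlled by $u$ on the same sphere. Such a bound is independent of the thickness of the annulus. It also survives multiplication by any radial weight, which is why no iteration is needed.

Several ingredients are borrowed. Cutting off a vector potential is a classical device of Leray and Hopf. Our field $a$ is the potential of the poloidal part of $u$ in the poloidal-toroidal decomposition; see \cite{Backus}. Correctors adapted to the coordinates of a thin shell, built from the Bogovskii map, appear in \cite{Tsai,BGWX}. The interpolation step \eqref{interp} and the use of about $R$ periods in \S\ref{S5} are from \cite{Tsai}. The reflection in \S\ref{S4} is of Hestenes type \cite{Hestenes}.

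We construct $a$ in \S\ref{S2}. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in \S\ref{S3}, \S\ref{S4} and \S\ref{S5}.

\section{Vector potential on spheres}\label{S2}
Until \S\ref{S5} we write
\[
r=|x|,\qquad A=\{R<r<R+h\},\qquad 0<h\le R .
\]
Constants implied by $\lec$ do not depend on $u$, $R$ or $h$.

Let $\Sigma$ be the unit sphere $S^2$ or, for use in \S\ref{S5}, the torus $(\R/2\pi\ZZ)^2$. For $f\in C^\infty(\Sigma)$ with mean $\bar f$, let $Kf\in C^\infty(\Sigma)$ be the solution of $\Delta_\Sigma Kf=f-\bar f$ with mean zero. We recall a standard bound.

\begin{lemma}\label{CZ}
For $s=2,3$, we have $\norm{Kf}_{W^{2,s}(\Sigma)}\lec\norm f_{L^s(\Sigma)}$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a uniformly elliptic second order operator with coefficients smooth on the closure of a bounded open set $U$, and let $U'\Subset U$. By \cite[Theorem 9.11]{GT},
\[
\norm\psi_{W^{2,s}(U')}\le C\big(\norm{\mathcal L\psi}_{L^s(U)}+\norm\psi_{L^s(U)}\big).
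\]
Apply this to $\mathcal L=\Delta_\Sigma$ and $\psi=Kf$ in finitely many charts. For the last term, the Sobolev and Poincar\'e inequalities and the identity $\int_\Sigma|\nb_\Sigma\psi|^2=-\int_\Sigma f\psi$ give $\norm\psi_s\lec\norm{\nb_\Sigma\psi}_2\lec\norm f_2\lec\norm f_s$.
\end{proof}

\begin{lemma}\label{pot}
Let $u\in L^3_{\rm loc}(\R^3;\R^3)$ with $\dv u=0$. There is $a\in W^{1,3}(A;\R^3)$ such that
\begin{equation}\label{pot1}
x\cdot\curl a=x\cdot u\quad\text{in }A,
\end{equation}
and such that $G=R^{-1}|a|+|\nb a|$ satisfies
\begin{equation}\label{pot2}
\int_A g\,G^s\le C\int_A g\,|u|^s,\qquad s=2,3,
\end{equation}
for every bounded measurable $g=g(r)\ge0$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Suppose first that $u$ is smooth. Let $\La=x\times\nb$. Its components $\La_j$ generate the rotations, and in polar coordinates $x=r\omega$ they act on $\omega\in S^2$ only. For scalar $f$ and vector $F$,
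\[
\La\cdot\La f=\Delta_{S^2}f,\qquad
|\nb f|^2=|\pd_rf|^2+r^{-2}|\La f|^2,\qquad
\La\cdot F=x\cdot\curl F .
\]
Let $K$ act in $\omega$ for each fixed $r$. It commutes with $\pd_r$. It also commutes with rotations, hence with each $\La_j$. Define
\[
f=x\cdot u,\qquad a=\La Kf .
\]
By the divergence theorem, $f$ has mean zero on each sphere. Thus $x\cdot\curl a=\La\cdot\La Kf=f$, which is \eqref{pot1}.

Since $\dv u=0$, we have $\curl(u\times x)=2u+r\pd_ru$. The scalar product with $x$ gives $\La\cdot(u\times x)=f+r\pd_rf$. Applying $\La K$, we find
\[
a+r\pd_ra=\sum_{j}\La\La_jK(u\times x)_j .
\]
Therefore $a$, $\La_ja$ and $r\pd_ra$ are all sums of angular derivatives, of order at most two, of $Kf$ and $K(u\times x)$. Both $|f|$ and $|u\times x|$ are at most $r|u|$, so Lemma \ref{CZ} yields
\[
\int_{S^2}G(r\omega)^s\,d\omega\lec\int_{S^2}|u(r\omega)|^s\,d\omega,\qquad R<r<2R .
\]
Integration against $g(r)r^2dr$ gives \eqref{pot2}.

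For general $u$, the mollifications $u_\epsilon$ are divergence free and converge to $u$ in $L^3(A)$. By linearity and \eqref{pot2} with $g=1$, their potentials converge in $W^{1,3}(A)$. Both \eqref{pot1} and \eqref{pot2} pass to the limit.
\end{proof}

\section{Whole space}\label{S3}
Fix a smooth $\Theta:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. Let
\[
\zeta=\Theta\Big(\frac{r-R}h\Big),\qquad \eta=\zeta^2,\qquad\phi=\eta^2=\zeta^4 .
\]
The derivatives of $\zeta$ have compact support in $A$, and $|\nb^k\zeta|\lec h^{-k}$ for $k\le 3$ because $h\le R$. Hence
\begin{equation}\label{cut}
|\nb\eta|\lec h^{-1},\qquad|\nb\phi|\lec h^{-1}\eta,\qquad|\nb^2\phi|\lec h^{-2}\eta,\qquad|\nb^3\phi|\lec h^{-3}.
\end{equation}

\begin{lemma}\label{cacc}
Every weak solution of \eqref{SNS} in $\R^3$ satisfies
\begin{equation}\label{cacc1}
\int|\nb(\eta u)|^2\lec\frac R{h^3}\int_A|u|^2+\frac R{h^2}\int_A\eta|u|^3 .
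\end{equation}
\end{lemma}

\begin{proof}
Write $D=\norm{\nb(\eta u)}_2$ and $M=\norm u_{L^2(A)}$. Take $a$ from Lemma \ref{pot}, and let $w=\nb\phi\times a$, extended by zero outside $A$. The field $v=\phi u+w\in H^1$ has compact support, and $\dv v=0$ by \eqref{key} and \eqref{pot1}. We insert it in \eqref{weak}. Since
\[
\nb u:\nb(\phi u)=|\nb(\eta u)|^2-|u|^2|\nb\eta|^2,\qquad
\int(u\otimes u):\nb(\phi u)=\frac12\int|u|^2u\cdot\nb\phi,
\]
the result is
\begin{align*}
D^2&=\int|u|^2|\nb\eta|^2+\int\Big(\frac12|u|^2u\cdot\nb\phi+(u\otimes u):\nb w\Big)-\int\nb u:\nb w\\
&=I_1+I_2+I_3 .
\end{align*}

By \eqref{cut}, $I_1\lec h^{-2}M^2$ and $|\nb w|\lec Rh^{-2}\eta G$. Thus \eqref{pot2}, with $s=3$ and $g=\eta$, gives
\[
|I_2|\lec\frac R{h^2}\int_A\eta\,(|u|^3+G^3)\lec\frac R{h^2}\int_A\eta|u|^3 .
\]
In $I_3$ we write $\pd_kw=\pd_k\nb\phi\times a+\nb\phi\times\pd_ka$, and integrate the first term by parts:
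\[
I_3=\int u\cdot(\nb\Delta\phi\times a)+\sum_k\int u\cdot(\pd_k\nb\phi\times\pd_ka)-\sum_k\int\pd_ku\cdot(\nb\phi\times\pd_ka).
\]
Now use \eqref{cut}, the bound $\eta|\nb u|\lec|\nb(\eta u)|+h^{-1}|u|$, and \eqref{pot2} with $s=2$ and $g=1$:
\[
|I_3|\lec\int_A\Big(\frac R{h^3}|u|+\frac1h|\nb(\eta u)|\Big)G\lec\frac R{h^3}M^2+\frac1hMD .
\]
Young's inequality absorbs the factor $D$. As $h^{-2}\le Rh^{-3}$, we obtain \eqref{cacc1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $N=\norm u_{L^q(A)}$, and let $D$ be as above. Since $\eta\le\eta^\de$ and $\frac\de6+\frac{3-\de}q=1$, the H\"older and Sobolev inequalities give
\begin{equation}\label{interp}
\int_A\eta|u|^3\le\int_A|\eta u|^\de|u|^{3-\de}\le\norm{\eta u}_6^\de\,N^{3-\de}\lec D^\de N^{3-\de}.
\end{equation}
Also $\int_A|u|^2\lec(R^2h)^{1-2/q}N^2$. We put these bounds in \eqref{cacc1} and absorb $D^\de$ by Young's inequality. Since $\eta=1$ for $|x|<R$,
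\[
\norm u_{L^6(|x|<R)}^2\lec D^2\lec\frac R{h^3}(R^2h)^{1-2/q}N^2+\Big(\frac R{h^2}N^{3-\de}\Big)^{\frac2{2-\de}} .
\]
For $R\ge1$, choose $h=\sigma R^{1-\al}$ with a fixed $\sigma\in(0,1]$. Then
\begin{equation}\label{final}
\norm u_{L^6(|x|<R)}^2\le C_\sigma\Big((R^{\be_1}N)^2+(R^{\be_3}N)^{\frac{2(3-\de)}{2-\de}}\Big).
\end{equation}
In case (b), take $\sigma=1$. In case (a), take $\al=0$ and $\sigma=\min\{1,L-1\}$, so that $\be_3=-\frac1{3-\de}$ and $\be_1=\frac32\be_3<\be_3$. In both cases the hypothesis makes the right side of \eqref{final} tend to zero along a sequence $R_j\to\infty$. Hence $u=0$.
\end{proof}

\section{Half space}\label{S4}
Here we only need to make the potential vanish below the boundary.

\begin{lemma}\label{half}
If $u=0$ for $x_3<0$ in Lemma \ref{pot}, then $a$ can be chosen to vanish for $x_3<0$.
\end{lemma}

\begin{proof}
Let $a$ be given by Lemma \ref{pot}. For $k=1,2$, define
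\[
P_k=\diag(1,1,-k),\qquad T_k(x)=\frac{|x|}{|P_kx|}\,P_kx,\qquad a^{(k)}=J_k^{\top}(a\circ T_k),
\]
where $J_k$ is the Jacobian matrix of $T_k$. The map $T_k$ is a diffeomorphism of $\R^3\setminus\{0\}$, homogeneous of degree one. It preserves $|x|$ and exchanges the two half spaces. Let
\[
b=a-3a^{(1)}+2a^{(2)}\quad\text{for }x_3>0,\qquad b=0\quad\text{for }x_3<0 .
\]
On $\{x_3=0\}$ we have $T_k(x)=x$ and $J_k=P_k$. The trace of $b$ from above is therefore $(I-3P_1+2P_2)a=0$, and so $b\in W^{1,3}(A)$.

Differentiating $|T_k|^2=|x|^2$ gives $x=J_k^\top T_k$. Together with the change of variables formula $\curl a^{(k)}=(\det J_k)J_k^{-1}(\curl a)\circ T_k$, this shows
\[
x\cdot\curl a^{(k)}=(\det J_k)\,(x\cdot\curl a)\circ T_k=(\det J_k)\,(x\cdot u)\circ T_k=0\qquad\text{for }x_3>0 .
\]
Hence $b$ satisfies \eqref{pot1}. By homogeneity, $|J_k|+|J_k^{-1}|+R|\nb J_k|\lec1$ in $A$, so
\[
R^{-1}|b|+|\nb b|\lec G+G\circ T_1+G\circ T_2 .
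\]
Since $g\circ T_k=g$, a change of variables proves \eqref{pot2} for $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Extend $u$ by zero to a divergence-free field in $H^1_{\rm loc}(\R^3)$, and take $a$ from Lemma \ref{half}. Then $v=\phi u+\nb\phi\times a\in H^1(\R^3)$ is divergence free and vanishes for $x_3<0$. Its upward translates have compact support in $\Om$ and converge to $v$ in $H^1$, so \eqref{weak} holds for $v$. This was the only use of the equation in \S\ref{S3}, and the rest of that section applies unchanged.
\end{proof}

\section{Periodic slab}\label{S5}
We now use cylindrical coordinates $r=|x'|,\theta,x_3$, and define $A,\eta,\phi$ with this $r$.

\begin{proof}[Proof of Theorem \ref{th3}]
We first prove \eqref{cacc1} for $R\ge1$. Let $n=\lceil R\rceil$. Summing a test field over $n$ translates shows that $u$ is also a weak solution on $\R^2\times(\R/n\ZZ)$. We may work there, since both sides of \eqref{cacc1} are multiplied by $n$. Put $t=2\pi x_3/n$ and $\lambda=2\pi r/n$, so that $\pi\le\lambda\le4\pi$ in $A$. Let $K$ act in $(\theta,t)\in\Sigma=(\R/2\pi\ZZ)^2$.

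For smooth divergence-free $u=u_re_r+u_\theta e_\theta+u_3e_3$, define
\[
\psi=K(ru_r),\qquad a=(\pd_\theta\psi)\,e_3-\lambda^{-1}(\pd_t\psi)\,e_\theta .
\]
As $u_r$ has mean zero on each cylinder, $e_r\cdot\curl a=r^{-1}\Delta_\Sigma\psi=u_r$. The equation $\dv u=0$ gives $\pd_r\psi=-\pd_\theta Ku_\theta-\lambda\pd_tKu_3$. Since
\[
G\lec R^{-1}\big(|\nb_\Sigma\psi|+|\nb^2_\Sigma\psi|\big)+|\nb_\Sigma\pd_r\psi|,
\]
Lemma \ref{CZ} yields \eqref{pot2}. Mollification removes the smoothness assumption as before, and the proof of Lemma \ref{cacc} then gives \eqref{cacc1}.

Return to $\Om$, where $|A|$ is comparable to $Rh$. Let $N=\norm u_{L^3(A)}$, and choose $h=\sigma R^{1-\al}$ as in \S\ref{S3}. By \eqref{cacc1} and H\"older's inequality,
\[
\int_{|x'|<R}|\nb u|^2\lec\frac R{h^3}(Rh)^{1/3}N^2+\frac R{h^2}N^3
\le C_\sigma\Big((R^{\frac{4\al-2}3}N)^2+(R^{\frac{2\al-1}3}N)^3\Big).
\]
Under either hypothesis, the right side tends to zero along a sequence $R_j\to\infty$. So $u$ is a constant vector $c$. Along the same sequence $R|c|^3\lec Rh^{-2}N^3\to0$, and thus $c=0$.
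\end{proof}

\end{document}
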